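\documentclass{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{problem}[3]{
\begin{quote}
#1 \nopagebreak \\
Instance: #2\\
Question: #3}
{\end{quote}}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mcal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\tsc}[1]{\textup{\textsc{#1}}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\NEXP}{\textup{NEXP}}

\title{Recognising matroid intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of deciding whether an independence system is
the intersection of $k$ matroids. For every fixed $k \geq 2$ we show
that it is \NEXP-complete when the system is described by its circuits
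or by its maximal independent sets, even if no circuit has more than
three elements. In particular the problem lies in neither \NP\ nor
coNP. For two matroids it is \NP-complete when the input states, for
every subset, whether that subset is independent, and the property
cannot be expressed in monadic second-order logic. We also show that it
is \NEXP-complete to decide whether a matroid with prescribed circuits
exists.
\end{abstract}

\section{Introduction}
\label{intro}

Many families of feasible solutions in combinatorial optimisation consist
of the common independent sets of two matroids. The matchings of a
bipartite graph and the branchings of a digraph are familiar examples.
Once the two matroids have been found, the work of Edmonds~\cite{edmonds}
supplies a min-max theorem and a polynomial-time algorithm. If $k$
matroids are needed, then the greedy algorithm still comes within a factor
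$k$ of the optimum~\cite{jenkyns,korte}. Every independence system is the
intersection of some number of matroids, and it is natural to ask how we
can tell that two, or $k$, are enough.

This question has been answered for systems whose circuits have two
elements. Fekete, Firla, and Spille~\cite{fekete} put forward the problem
of describing an independence system with few matroids, and characterised
the graphs whose matchings form the intersection of two. Kashiwabara,
Okamoto, and Uno~\cite{kashiwabara} treated all clique complexes. They
showed that a clique complex is the intersection of $k$ matroids if and
only if it is the intersection of $k$ partition matroids. For clique
complexes the problem is therefore in \NP, and when $k=2$ their
characterisation can be tested in polynomial time. As far as we are aware,
the general problem has remained open, even for two matroids.

At first sight we need only share out the circuits of the system among the
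matroids, which suggests that the problem is always in \NP. The difficulty
is that one matroid may have many further circuits, each hidden by a
smaller circuit of another matroid. The hidden part can be exponentially
larger than anything visible in the intersection.

We show that this difficulty cannot be avoided. As soon as circuits with
three elements are allowed, the problem is complete for nondeterministic
exponential time, for every $k \geq 2$. Thus matroid intersections have no
good characterisation, and this conclusion rests on no unproved hypothesis.
The problem becomes easier as the description of the system becomes longer,
but for $k=2$ it is \NP-complete even when every subset of the ground set
is accounted for in the input. The proof of this last fact also rules out a
finite list of axioms like those that define matroids.

The main argument has three steps. In Section~\ref{completion} we show that
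a short list of independence and closure conditions can force a matroid to
contain an exponentially long solution to a Boolean problem. In
Section~\ref{lines} we replace every closure condition by three-point
lines. In Section~\ref{intersections} we use a partition matroid to hide
everything except those lines. The second step also determines the
complexity of finding a matroid with prescribed circuits.

Matroid terms that we do not define are used as in Oxley~\cite{oxley}, and
complexity terms as in Garey and Johnson~\cite{garey}. All sets are finite,
and all reductions are polynomial-time many-one reductions.

\section{Descriptions of independence systems}
\label{descriptions}

An \emph{independence system} \mcal{S} on a set $E$ is a non-empty family
of subsets of $E$ that is closed under taking subsets. Its members are
\emph{independent}, its maximal members are \emph{bases}, and the minimal
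dependent sets are \emph{circuits}. It is the \emph{intersection} of the
matroids $M_1,\ldots,M_k$ on $E$ if its members are exactly the sets that
are independent in every $M_i$. In that case each circuit of \mcal{S} is a
circuit of at least one $M_i$.

We consider four types of input. The types \tsc{Circuits}, \tsc{Bases}, and
\tsc{Independent Sets} list the ground set and the appropriate subsets.
Descriptions of this kind were studied for matroids by
Mayhew~\cite{mayhew}. The type \tsc{Table} contains one bit for each subset
of $E$, stating whether it is independent.

\begin{problem}
{$k$-MATROID RECOGNITION}
{An independence system \mcal{S}, described via \tsc{Input}.}
{Is \mcal{S} the intersection of $k$ matroids?}
\end{problem}

\begin{theorem}
\label{main}
Let $k \geq 2$ be fixed. If \tsc{Input} is \tsc{Circuits} or \tsc{Bases},
then \textup{$k$-MATROID RECOGNITION} is \NEXP-complete. This remains true
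if both lists are supplied and every circuit has at most three elements.
\end{theorem}

The nondeterministic time hierarchy theorem~\cite{seiferas} gives
$\NP \neq \NEXP$. Moreover, $\NEXP \subseteq \textup{coNP}$ would imply
$\NP = \textup{coNP}$, and hence $\NP = \NEXP$. So Theorem~\ref{main} has
the following consequence.

\begin{corollary}
If $k \geq 2$ and \tsc{Input} is \tsc{Circuits} or \tsc{Bases}, then
\textup{$k$-MATROID RECOGNITION} is in neither \NP\ nor \textup{coNP}.
\end{corollary}

\begin{theorem}
\label{table}
\textup{$2$-MATROID RECOGNITION} is \NP-complete when \tsc{Input} is
\tsc{Table}, and \NP-hard when \tsc{Input} is \tsc{Independent Sets}.
\end{theorem}

The upper bounds are immediate. A machine can guess the table of a matroid
on $E$, and check the independence axioms, in time $2^{O(|E|)}$. This puts
every matroid problem in this paper in \NEXP, and puts the problem with
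\tsc{Table} input in \NP. From now on we discuss only hardness.

Two dependent sets $D$ and $D'$ of \mcal{S} \emph{clash} if $D \cap D'$ is
independent and $(D \cup D') - e$ is independent for some element $e$.
Versions of the next observation are used in~\cite{fekete,kashiwabara}.

\begin{lemma}
\label{clash}
Suppose that \mcal{S} is the intersection of $M_1,\ldots,M_k$. If $D$ and
$D'$ clash, then they are not both dependent in the same $M_i$.
\end{lemma}

\begin{proof}
Otherwise $M_i$ has circuits $C \subseteq D$ and $C' \subseteq D'$. They are
distinct because $D \cap D'$ is independent, and both contain $e$. Circuit
elimination gives a circuit of $M_i$ in the independent set
$(D \cup D') - e$.
\end{proof}

\section{Constructing matroids}
\label{constructing}

Recall from~\cite[Section 7.3]{oxley} that, for matroids $N$ and $Q$ on the
same set, the following are equivalent: $Q$ is a \emph{quotient} of $N$;
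the function $r_N - r_Q$ is non-decreasing; every circuit of $N$ is a union
of circuits of $Q$. A quotient of $N$ with the same rank as $N$ is equal
to $N$. Two more facts follow at once from submodularity. The function
$Y \mapsto r_N(Y \cup U) - r_N(U)$ is the rank function of a quotient of
$N$. If $U \subseteq \cl_N(Z)$ and $X$ is disjoint from $U \cup Z$, then
$(N/Z)|X$ is a quotient of $(N/U)|X$.

A \emph{bound} is a non-decreasing submodular function from the subsets of
a set to the non-negative integers, which increases by at most one when an
element is added. Let $r$ be the pointwise minimum of a finite family of
bounds. Two members $f$ and $g$ of the family are \emph{compatible} if
\[
f(Y) + g(Y') \geq r(Y \cap Y') + r(Y \cup Y')
\]
for all $Y$ and $Y'$. The next lemma is standard, and is close to the
axioms for cyclic flats~\cite{bonin}.

\begin{lemma}
\label{minimum}
If $f-g$ is non-decreasing, then $f$ and $g$ are compatible. If every two
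distinct members of the family are compatible and $r(\emptyset)=0$, then
$r$ is the rank function of a matroid.
\end{lemma}

\begin{proof}
If $f-g$ is non-decreasing, then
\[
f(Y) - f(Y \cap Y') \geq g(Y) - g(Y \cap Y') \geq g(Y \cup Y') - g(Y').
\]
This proves the first statement, and shows that each member is compatible
with itself. Under the second hypothesis $r$ is therefore submodular. The
other rank axioms are inherited from the bounds.
\end{proof}

The following construction combines several lifts, of the kind introduced
by Higgs~\cite{higgs}, in a single matroid.

\begin{lemma}
\label{keys}
Let $N$ be a matroid, let $K$ be a set disjoint from $E(N)$, and let
$t \geq 0$ be an integer. For each $j$ in a finite index set, let $K_j$ be
a non-empty subset of $K$, let $Q_j$ be a quotient of $N$, and let
$c_j \in \{0,1\}$. Suppose that $|K_i \cup K_j| \geq t + r(N) + 2$ whenever
$i \neq j$. Then there is a matroid on $K \cup E(N)$ with rank function
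\[
r(S \cup A) = \min\Bigl\{\, |S| + r_N(A),\ \
\min_j \bigl(|S \cup K_j| + r_{Q_j}(A) - c_j\bigr),\ \ t \,\Bigr\},
\]
where $S \subseteq K$ and $A \subseteq E(N)$.
\end{lemma}

\begin{proof}
Denote the three kinds of term by $f$, $f_j$, and $t$. They are bounds, and
the differences $f-f_j$, $f-t$, and $f_j-t$ are non-decreasing. If
$i \neq j$, then
\begin{align*}
f_i(S \cup A) + f_j(S' \cup A')
&\geq |S \cup K_i| + |S' \cup K_j| - 2\\
&\geq |K_i \cup K_j| + |S \cap S'| - 2\\
&\geq t + f\bigl((S \cap S') \cup (A \cap A')\bigr).
\end{align*}
Thus $f_i$ and $f_j$ are compatible, and Lemma~\ref{minimum} applies.
\end{proof}

\section{The completion problem}
\label{completion}

A \emph{rule} on a set $E$ is a pair $(J,d)$ with $J \subseteq E$ and
$d \in E$. It \emph{holds} in a matroid if $d \in \cl(J)$.

\begin{problem}
{MATROID COMPLETION}
{A set $E$, a non-empty family \mcal{I} of subsets of $E$, and a list of
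rules on $E$.}
{Is there a matroid on $E$ in which every member of \mcal{I} is independent
and every rule holds?}
\end{problem}

\begin{theorem}
\label{thmcompletion}
\textup{MATROID COMPLETION} is \NEXP-complete.
\end{theorem}

We reduce from the truth problem for dependency quantified Boolean
formulas, which Peterson, Reif, and Azhar~\cite{peterson} proved to be
\NEXP-complete.

\begin{problem}
{DQBF}
{A Boolean formula $\varphi$ in symbols $a_1,\ldots,a_n$ and further
variables $v$, with a set $D_v \subseteq \{1,\ldots,n\}$ for each $v$.}
{Are there functions $f_v \colon \{0,1\}^n \to \{0,1\}$, where $f_v$
depends only on the coordinates in $D_v$, such that for every
$a \in \{0,1\}^n$ the values $v=f_v(a)$ satisfy $\varphi$?}
\end{problem}

We first put the instance into a convenient form. Assume that $n \geq 1$.
By adding variables that may depend on all coordinates, we make $\varphi$ a
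conjunction of clauses with three literals. We now allow \emph{initial
conditions}, each of which prescribes one value $f_v(a)$. Replace $a_i$ by
a variable $v$ with $D_v=\{i\}$, $f_v(0,\ldots,0)=0$, and
$f_v(1,\ldots,1)=1$. Introduce the constants $\top$ and $\bot$ as variables
with $D_v = \emptyset$ and one initial condition each. For each variable
$v$ introduce a variable $\bar v$, which may depend on all coordinates, with
the clauses $(\top \wedge \top) \to (v \vee \bar v)$ and
$(v \wedge \bar v) \to (\bot \vee \bot)$. Finally, rewrite
$l_1 \vee l_2 \vee l_3$ as $(\bar l_1 \wedge \top) \to (l_2 \vee l_3)$.
Every clause now has the form
\begin{equation}
\label{clause}
(v_1 \wedge v_2) \to (v_3 \vee v_4),
\end{equation}
where $v_1,\ldots,v_4$ are variables, not necessarily distinct.

Let $W$ be the disjoint union of a pair $\{p_v,q_v\}$ for each variable $v$
and a set $\{w_1,w_2,w_3,w_4\}$ for each clause. We call $\{p_v,q_v\}$ a
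\emph{port} of $v$. For the clause~\eqref{clause} we also call
\[
\{w_1,w_2\},\quad \{w_3,w_4\},\quad \{w_1,w_3\},\quad \{w_1,w_4\}
\]
ports of $v_1$, $v_2$, $v_3$, and $v_4$, respectively.

\begin{proposition}
\label{local}
Let $\tau$ be an assignment of $0$ or $1$ to each variable that satisfies
every clause. There is a matroid on $W$ in which every port of $v$ has rank
$1+\tau(v)$, and in which $q_v$ is a loop whenever $\tau(v)=0$.
\end{proposition}

\begin{proof}
We form a direct sum. Let $p_v$ be a coloop, and let $q_v$ be a coloop or a
loop according as $\tau(v)$ is $1$ or $0$. Now consider a clause. The three
pairs in $\{w_1,w_3,w_4\}$ are ports. According as none, one, two, or three
of them are to have rank two, we place on this set a suitably labelled copy
of $U_{1,3}$, $U_{2,2} \oplus U_{0,1}$, $U_{1,2} \oplus U_{1,1}$, or
$U_{3,3}$. The element $w_1$ is a loop only when $\tau(v_2)=1$ and
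$\tau(v_3)=\tau(v_4)=0$, and then $\tau(v_1)=0$. Add $w_2$ as a loop if
$\tau(v_1)=0$ and $w_1$ is not a loop, and as a coloop otherwise.
\end{proof}

Let $b = 2|W|+4$ and $s = nb$. Let $X$ be the union of $2n$ disjoint sets
$X_i^0$ and $X_i^1$, for $1 \leq i \leq n$, each consisting of $b$ new
elements. For $a \in \{0,1\}^n$ put
$T(a) = X_1^{a_1} \cup \cdots \cup X_n^{a_n}$. Thus $|T(a)|=s$, and
$|T(a) \cup T(a')| \geq s+b$ if $a \neq a'$. Obtain $X_0$ from
$T(0,\ldots,0)$ by replacing two elements of $X_1^0$ with two elements of
$X_1^1$. Then $|X_0|=s$, and $|X_0 \cup T(a)| \geq s+2$ for every $a$. For
$e \in \{0,1\}^n$, let $\sigma_e$ be the permutation of $X$ that exchanges
$X_i^0$ with $X_i^1$, by a fixed bijection, whenever $e_i=1$. Thus
$\sigma_e(T(a)) = T(a+e)$, where addition is modulo two.

A \emph{link} is a triple $\lambda = (U,V,e)$, where $U$ and $V$ are
(possibly equal) ports of the same variable $v$, and $e$ is either zero or
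the $i$-th unit vector for some $i \notin D_v$. The ground set of our
instance of MATROID COMPLETION consists of $X \cup W$, a disjoint copy
$X' \cup W'$, and a set $Z_\lambda$ of $z = 3s+6$ new elements for each
link. Primes denote copies. For every link $\lambda=(U,V,e)$ we impose the
following requirements.
\begin{enumerate}[(R1)]
\item The sets $U$, $V'$, $Z_\lambda \cup X_0$, and $Z_\lambda \cup X_0'$
are independent.
\item $X \subseteq \cl(X_0 \cup U)$, $X' \subseteq \cl(X_0' \cup V')$, and
$U \cup V' \subseteq \cl(Z_\lambda)$.
\item $x \in \cl(Z_\lambda + \sigma_e(x)')$ and
$\sigma_e(x)' \in \cl(Z_\lambda + x)$ for every $x \in X$.
\end{enumerate}
For each initial condition we impose one more.
\begin{enumerate}[(R1)]
\setcounter{enumi}{3}
\item If the condition is $f_v(a)=1$, then $T(a) \cup \{p_v,q_v\}$ is
independent. If it is $f_v(a)=0$, then $q_v \in \cl(T(a))$.
\end{enumerate}
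This instance can be written down in polynomial time, so
Theorem~\ref{thmcompletion} follows from the next two lemmas.

\begin{lemma}
If some matroid $M$ satisfies \textup{(R1)--(R4)}, then the functions $f_v$
exist.
\end{lemma}

\begin{proof}
Let $\lambda=(U,V,e)$ be a link. By (R2), the matroid $(M/U)|X$ has rank at
most $s$, and $(M/Z_\lambda)|X$ is a quotient of it. By (R1) this quotient
has rank at least $s$. Hence the two matroids are equal. In the same way
$(M/V')|X' = (M/Z_\lambda)|X'$. By (R3), the map $x \mapsto \sigma_e(x)'$ is
an isomorphism from $(M/Z_\lambda)|X$ to $(M/Z_\lambda)|X'$. As $U$ and
$V'$ are independent, it follows that $T(a) \cup U$ is independent if and
only if $T(a+e)' \cup V'$ is. Applying this also to the link $(V,V,0)$, we
see that $T(a) \cup U$ is independent if and only if $T(a+e) \cup V$ is.

Define $f_v(a)$ to be $1$ if $T(a) \cup U$ is independent, where $U$ is any
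port of $v$, and to be $0$ otherwise. We have shown that the choice of port
is immaterial, and that $f_v$ depends only on the coordinates in $D_v$. The
initial conditions hold by (R4). Finally, consider the
clause~\eqref{clause}, and suppose that $f_{v_1}(a)=f_{v_2}(a)=1$. Then the
independent set $T(a)+w_1$ can be augmented from the independent set
$T(a) \cup \{w_3,w_4\}$. Thus $f_{v_3}(a)=1$ or $f_{v_4}(a)=1$.
\end{proof}

\begin{lemma}
If the functions $f_v$ exist, then some matroid satisfies
\textup{(R1)--(R4)}.
\end{lemma}

\begin{proof}
We use Lemma~\ref{keys} three times. For each $a$, let $r_a$ be the rank
function of the matroid that Proposition~\ref{local} provides for the
assignment $v \mapsto f_v(a)$. Every matroid on $W$ is a quotient of the
free matroid on $W$, and $b \geq |W|+4$. So there is a matroid $N$ on
$X \cup W$ with
\[
r_N(S \cup A) = \min\Bigl\{\, |S|+|A|,\ \
\min_a \bigl(|S \cup T(a)| + r_a(A)\bigr),\ \ s+2 \,\Bigr\}
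\]
for $S \subseteq X$ and $A \subseteq W$. For every port $U$, the set
$X_0 \cup U$ is a basis of $N$. Also $r_N(T(a) \cup A) = s + r_a(A)$ when
$|A| \leq 2$, so $N$ satisfies (R4). Let $N'$ be the copy of $N$ on
$X' \cup W'$.

Next fix a link $\lambda=(U,V,e)$, where $U$ and $V$ are ports of $v$. Put
$c_a = 1-f_v(a)$. Since $f_v(a+e)=f_v(a)$, we have
$r_a(U) = r_{a+e}(V) = 2-c_a$. Let $G$ be the matroid on $W \cup W'$ in
which the elements of $U \cup V'$ are loops and all others are coloops. Let
$Q_a$ be the matroid on $W \cup W'$ in which, for $A,B \subseteq W$, the
rank of $A \cup B'$ is
\[
r_a(A \cup U) - r_a(U) + r_{a+e}(B \cup V) - r_{a+e}(V).
\]
The elements of $U \cup V'$ are loops of $Q_a$, so $Q_a$ is a quotient of
$G$. Apply Lemma~\ref{keys} to $G$, with the sets $T(a) \subseteq X$, the
quotients $Q_a$, the integers $c_a$, and $t=s$. This is permitted because
$b \geq 2|W|+2$. We obtain a matroid on $X \cup W \cup W'$, whose rank
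function we call $q$. Comparing the formulas term by term, and using
$|S \cup T(a)| = |\sigma_e(S) \cup T(a+e)|$, we find that
\begin{align}
q(S \cup A) &= r_N(S \cup A \cup U) - 2, \label{left}\\
q(S \cup B') &= r_N(\sigma_e(S) \cup B \cup V) - 2. \label{right}
\end{align}
For each $x \in X$ add $\sigma_e(x)'$ in parallel with $x$, and call the
resulting matroid $Q_\lambda$. By~\eqref{left} and~\eqref{right}, its
restrictions to $E(N)$ and $E(N')$ are quotients of $N$ and $N'$. Hence
every circuit of $N \oplus N'$ is a union of circuits of $Q_\lambda$, so
$Q_\lambda$ is a quotient of $N \oplus N'$. The same equations show that the
elements of $U \cup V'$ are loops of $Q_\lambda$, and that $X_0$ and $X_0'$
are bases of $Q_\lambda$.

Finally, apply Lemma~\ref{keys} to $N \oplus N'$, with the disjoint sets
$Z_\lambda$, the quotients $Q_\lambda$, all the integers $c_\lambda$ equal
to zero, and $t=z+s$. This is permitted because $2z = t + (2s+4) + 2$. In
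the resulting matroid $M$, every subset $Y$ of $E(N) \cup E(N')$ satisfies
\[
r_M(Y) = r_{N \oplus N'}(Y) \quad\text{and}\quad
r_M(Z_\lambda \cup Y) = z + r_{Q_\lambda}(Y).
\]
The requirements that do not mention $Z_\lambda$ follow from the first
equation, and the others follow from the second.
\end{proof}

\section{Three-point lines}
\label{lines}

We now replace the rules by circuits of size three. Fix an instance of
MATROID COMPLETION, with ground set $E_0$ and family \mcal{I}. We may assume
that $d \notin J$ for every rule $(J,d)$.

Let $R = |E_0|+3$. Let $E$ be the disjoint union of $E_0$, a pair
$\{\alpha,\beta\}$, a set $P$ of size $R$, and a set $B$ of size $R-2$. For
each $I \in \mcal{I}$, form a set $\hat I$ of size $R$ by adding $\alpha$,
$\beta$, and some elements of $P$ to $I$. The \emph{new rules} are
$(J \cup \{\alpha,\beta\},d)$ for each original rule $(J,d)$, together with
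$(\hat I,d)$ for each $I \in \mcal{I}$ and $d \in E - \hat I$. Note that
every new rule $(J,d)$ has $\{\alpha,\beta\} \subseteq J \subseteq E-B$ and
$d \notin J$.

We construct a graph $\Gamma$ whose edges are labelled by elements of $E$.
It consists of one cycle for each new rule, and these cycles are disjoint
except for a common vertex $o$. For the new rule $(J,d)$, write
$J = \{j_1,\ldots,j_l\}$ with $j_1=\alpha$ and $j_2=\beta$. The labels on
its cycle, read from $o$, form the word
\begin{equation}
\label{word}
\alpha\, \beta\, d\, (j_1 j_2 \cdots j_l)^{2R+4}\, \alpha .
\end{equation}
Each cycle has even length. Let $V$ be the vertex set of $\Gamma$, and let
$(V_0,V_1)$ be the bipartition with $o \in V_0$. Let \mcal{T} be the family
of triples $\{u,v,w\}$ such that $uv$ is an edge with label $w$. Fix a vertex
$o^*$ at distance three from $o$, and put
\[
B^* = B \cup \{\alpha, o, o^*\}.
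\]
A subset of $E \cup V$ is \emph{thin} if it has at most one element in each
of $V_0$, $V_1$, and $E-B$. The members of \mcal{T} are thin. The set $B^*$
is thin, has $R+1$ elements, and contains no member of \mcal{T}.

\begin{lemma}
\label{linesound}
Suppose that some matroid on $E \cup V$ has rank at least $R+1$ and has
every member of \mcal{T} as a circuit. Then the instance of
\textup{MATROID COMPLETION} has a solution.
\end{lemma}

\begin{proof}
Let $M$ be such a matroid, and let $(J,d)$ be a new rule. Every vertex of
the corresponding cycle is joined to $o$ by a path with labels in $J$, and
so lies in $\cl(J+o)$. The edge labelled $d$ now shows that
$d \in \cl(J+o)$. In particular each set $\hat I + o$ spans $E$. As $\Gamma$
is connected it also spans $V$. Since it has $R+1$ elements, it is a basis.
Therefore $(M/\{o,\alpha,\beta\})|E_0$ is a solution.
\end{proof}

For the converse we must place the vertices of $\Gamma$ in an arbitrary
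solution, which need not be representable. The repetition in~\eqref{word}
is what makes this possible.

\begin{lemma}
\label{linecomplete}
Suppose that the instance of \textup{MATROID COMPLETION} has a solution.
Then there is a matroid $M^+$ on $E \cup V$, of rank $R+1$, in which a thin
set is independent if and only if it contains no member of \mcal{T}. In
particular, every member of \mcal{T} is a circuit of $M^+$, and $B^*$ is a
basis.
\end{lemma}

\begin{proof}
Let $M_0$ be a solution. By Lemma~\ref{minimum}, the function
\[
Y \mapsto \min\{\,|Y|,\ r_{M_0}(Y \cap E_0)+2\,\}
\]
is the rank function of a matroid on $E_0 \cup \{\alpha,\beta\}$. This
matroid is simple, and contracting $\alpha$ and $\beta$ from it gives $M_0$.
Add the elements of $P \cup B$ as coloops and truncate to rank $R$. Call the
result $M$, with rank function $r$. Each $\hat I$ is a basis of $M$, so all
the new rules hold in $M$. Also, a subset of $E$ with at most one element
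outside $B$ has size less than $R$, and is an independent flat of $M$.

For $F \subseteq E$, let $\Gamma_F$ be the spanning subgraph of $\Gamma$
formed by the edges with labels in $F$. For $S \subseteq V$, let $c_F(S)$ be
the number of components of $\Gamma_F$ that meet $S$. For $A \subseteq E$
and $S \subseteq V$ define
\[
\rho(A \cup S) = \min_{A \subseteq F \subseteq E} \bigl(r(F) + c_F(S)\bigr).
\]
Enlarging $F$ cannot increase $c_F(S)$. Hence the minimum is attained at a
flat of $M$, and adding an element to a set increases $\rho$ by at most one.
Clearly $\rho$ is non-decreasing and $\rho(\emptyset)=0$. Taking $F=E$ shows
that $\rho \leq R+1$.

We claim that
\begin{equation}
\label{submod}
\rho(Y) + \rho(Y') \geq \rho(Y \cap Y') + \rho(Y \cup Y')
\qquad\text{if } |Y \cup Y'| \leq 2R+2.
\end{equation}
Let $S = Y \cap V$ and $S' = Y' \cap V$, and let $F$ and $F'$ be flats that
attain the minima for $Y$ and $Y'$. As $r$ is submodular, it is enough to
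prove that
\begin{equation}
\label{components}
c_F(S) + c_{F'}(S') \geq
c_{F \cap F'}(S \cap S') + c_{F \cup F'}(S \cup S').
\end{equation}
Add a new vertex to $\Gamma_F$ and join it to every vertex of $S$. Call this
graph $G$, and form $G'$ from $F'$ and $S'$ using the same new vertex. Write
$Z(G)$ for the binary cycle space of $G$, and $n(F)$ for the number of cycles
in $\Gamma_F$. The cycles of $\Gamma$ are edge-disjoint, so
\[
\dim Z(G) = n(F) + |S| - c_F(S).
\]
The corresponding formulas hold for $G'$, $G \cap G'$, and $G \cup G'$. Call
a cycle of $\Gamma$ \emph{mixed} if it lies in $\Gamma_{F \cup F'}$ but in
neither $\Gamma_F$ nor $\Gamma_{F'}$. The number of mixed cycles is
\[
\nu = n(F \cup F') + n(F \cap F') - n(F) - n(F').
\]
Since $Z(G) \cap Z(G') = Z(G \cap G')$, inequality~\eqref{components} is
equivalent to
\begin{equation}
\label{cycles}
\dim Z(G \cup G') \geq \dim\bigl(Z(G) + Z(G')\bigr) + \nu.
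\end{equation}

Consider a mixed cycle, and let $(J,d)$ be its rule. If the flat $F$
contained $J$, then it would contain $d$, and the cycle would lie in
$\Gamma_F$. So $F$ omits an element of $J$, and so does $F'$. The $2R+4$
copies of $j_1 \cdots j_l$ in~\eqref{word} label internally disjoint paths
that avoid $o$. One of these paths has no internal vertex in $S \cup S'$. A
cycle of $G$ or $G'$ that used one edge of this path would have to use them
all. This is impossible, because each of $G$ and $G'$ lacks an edge of the
path. Thus every mixed cycle has an edge that lies in no member of
$Z(G)+Z(G')$ and in no other mixed cycle. The mixed cycles are therefore
linearly independent modulo $Z(G)+Z(G')$. This proves~\eqref{cycles}, and
hence~\eqref{submod}.

Call $Y$ independent if $\rho(Y)=|Y|$. Subsets of independent sets are
independent, and no independent set has more than $R+1$ elements.
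By~\eqref{submod}, the restriction of $\rho$ to the union of any two
independent sets is a matroid rank function. So the augmentation axiom
holds, and we have defined a matroid $M^+$ of rank at most $R+1$.

Now let $A \cup S$ be thin. Then $|S| \leq 2$, and $A$ is an independent flat
of $M$. If $F$ properly contains $A$, then
\[
r(F) + c_F(S) \geq |A| + 1 + \min\{1,|S|\} \geq |A| + |S|.
\]
Hence $A \cup S$ is dependent if and only if $c_A(S) < |S|$, that is, if and
only if $S$ consists of two vertices joined by a path in $\Gamma_A$. These
vertices are on opposite sides of the bipartition, so the path has odd
length. But every path of length three in $\Gamma$ carries two distinct
labels from $E-B$. Indeed, either it has two consecutive edges that lie on
one cycle and carry distinct elements of the corresponding set $J$, or its
labels are $\beta$, $d$, $\alpha$. As $A$ has at most one element of $E-B$,
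the path in $\Gamma_A$ is a single edge. Thus $A \cup S$ is dependent exactly
when it contains a member of \mcal{T}. The remaining assertions follow.
\end{proof}

If \mcal{X} is a family of subsets of a set, then an \mcal{X}-\emph{matroid}
is a matroid on that set in which every member of \mcal{X} is a circuit.
Such matroids were studied systematically by Jackson and
Tanigawa~\cite{jackson}. Those of large rank give lower bounds in the theory
of weak saturation~\cite{kalai}.

\begin{theorem}
\label{prescribed}
The following problems are \NEXP-complete.
\begin{enumerate}[\upshape (i)]
\item Given a family \mcal{X} of three-element sets and an integer $t$,
decide whether there is an \mcal{X}-matroid of rank at least $t$.
\item Given a family \mcal{X} of sets, decide whether there is an
\mcal{X}-matroid.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $\mcal{X}=\mcal{T}$ and $t=R+1$, and apply
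Theorem~\ref{thmcompletion} with Lemmas~\ref{linesound}
and~\ref{linecomplete}. For (ii), let $f$ be a new element, and let \mcal{X}
consist of $B^*+f$ and the members of \mcal{T}. If the instance of MATROID
COMPLETION has a solution, then the free extension of $M^+$ by $f$ is an
\mcal{X}-matroid. Conversely, $B^*$ is independent in any \mcal{X}-matroid,
so Lemma~\ref{linesound} applies once $f$ is deleted.
\end{proof}

We digress to note a small example concerning \mcal{X}-matroids, which is
not needed later. Let $\val_{\mcal{X}}(F)$ be the minimum of
$|F \cup X_1 \cup \cdots \cup X_m| - m$ over all sequences $X_1,\ldots,X_m$
of members of \mcal{X}, with $m \geq 0$, in which no term is contained in
the union of its predecessors. This is an upper bound for the rank of $F$ in
every \mcal{X}-matroid. Suppose that an \mcal{X}-matroid exists. If
$\val_{\mcal{X}}$ is submodular, then it is the rank function of the unique
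maximal \mcal{X}-matroid in the weak order~\cite[Lemma 1.2]{jackson}. Jackson
and Tanigawa conjectured, conversely, that $\val_{\mcal{X}}$ is submodular
whenever there is a unique maximal
\mcal{X}-matroid~\cite[Conjecture 1.3]{jackson}. Two of their other
conjectures were disproved by Bulavka and Tancer~\cite{bulavka}. This one
fails because of the classical spatial proof of Desargues' theorem.

\begin{proposition}
Let $F$ be the triangle on the vertices $1,2,3$ of $K_5$. Let \mcal{X}
consist of the edge sets of the other nine triangles and of one cycle of
length five. Then $M(K_5)$ is the unique maximal \mcal{X}-matroid, but
$\val_{\mcal{X}}$ is not submodular.
\end{proposition}

\begin{proof}
Let $M$ be an \mcal{X}-matroid. It has rank at least four. If a set $A$ of
vertices contains $4$ or $5$, then the edges within $A$ are spanned by a star
at that vertex, and have rank at most $|A|-1$. The complete graphs on
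$\{1,2,3,4\}$ and $\{1,2,3,5\}$ together span $M$ and meet in $F$, so
$r(F) \leq 3+3-4 = 2$. Hence every cycle of $K_5$ is dependent in $M$, and
$M(K_5)$ is the unique maximal \mcal{X}-matroid.

The set $F$ is a rank-two flat of $M(K_5)$ that contains no member of
\mcal{X}. For any admissible sequence with $m \geq 1$, the set
$F \cup X_1 \cup \cdots \cup X_m$ therefore has rank at least three, and so
has at least $m+3$ elements. Thus $\val_{\mcal{X}}(F)=3$, and
$\val_{\mcal{X}}$ is not the rank function of $M(K_5)$.
\end{proof}

\section{Intersections of matroids}
\label{intersections}

\begin{proof}[Proof of Theorem~\ref{main}]
We reduce from MATROID COMPLETION, keeping the notation of
Section~\ref{lines}. Add to $E \cup V$ two new elements $t_0$ and $t_1$, and
for each $v \in V$ add new elements $v^3,\ldots,v^k$. (There are none of the
latter if $k=2$.) Let \mcal{S} be the independence system whose circuits are
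\begin{enumerate}[(a)]
\item the members of \mcal{T};
\item the two-element subsets of $V_0+t_0$, of $V_1+t_1$, and of $E-B$; and
\item the pairs $\{v,v^i\}$, for $v \in V$ and $3 \leq i \leq k$.
\end{enumerate}
None of these sets contains another, since the members of \mcal{T} are thin.

The circuits can be listed in polynomial time, and so can the bases. To see
this, let $H = V \cup (E-B) \cup \{t_0,t_1\}$. An independent set has at most
three elements in $H$, and a circuit has at most one element outside $H$.
Hence a basis that meets $H$ in $Y$ consists of $Y$ and all the elements
$y \notin H$ for which $Y+y$ is independent. We need only try every $Y$ with
$|Y| \leq 3$.

Suppose that the instance of MATROID COMPLETION has a solution. Let $M_1$ be
obtained from the matroid $M^+$ of Lemma~\ref{linecomplete} by adding the new
elements as coloops. Let $M_2$ be the partition matroid whose circuits are
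the pairs in (b). For $3 \leq i \leq k$, let $M_i$ be the partition matroid
whose circuits are the pairs $\{v,v^i\}$. A set that is independent in
$M_2,\ldots,M_k$ meets $E \cup V$ in a thin set. It is therefore independent
in $M_1$ exactly when it contains no member of \mcal{T}. So \mcal{S} is the
intersection of $M_1,\ldots,M_k$.

Conversely, suppose that \mcal{S} is the intersection of some matroids
$M_1,\ldots,M_k$. Let $v \in V_\varepsilon$, and consider the $k-1$ circuits
\[
\{v,t_\varepsilon\},\ \{v,v^3\},\ \ldots,\ \{v,v^k\}.
\]
They clash with one another, and with every member of \mcal{T} that contains
$v$: in each case the intersection is $\{v\}$, and deleting $v$ from the
union leaves an independent set. For each of the $k-1$ pairs choose a matroid
in which it is dependent. By Lemma~\ref{clash} these matroids have distinct
indices, and the members of \mcal{T} that contain $v$ are independent in all
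of them. Thus there is one index $i(v)$ such that each member of \mcal{T}
containing $v$ is dependent in $M_{i(v)}$ and in no other matroid.

If $uv$ is an edge of $\Gamma$, then its triple shows that $i(u)=i(v)$. As
$\Gamma$ is connected, all members of \mcal{T} are circuits of a single
matroid, say $M_1$. The set $B^*$ is independent in \mcal{S}, so
$M_1|(E \cup V)$ has rank at least $R+1$. By Lemma~\ref{linesound} the
instance of MATROID COMPLETION has a solution.
\end{proof}

\section{Complete tables}
\label{tables}

To prove Theorem~\ref{table} we must encode a hard problem in a system whose
ground set has only logarithmic size. The following problem is
\NP-complete~\cite[Problem SP4]{garey}.

\begin{problem}
{SET SPLITTING}
{A set of variables and a list of clauses, each an ordered triple of
variables, with repetition allowed.}
{Is there a map $\tau$ from the variables to $\mathbb{Z}_2$ that is constant
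on no clause?}
\end{problem}

Number the variables from $1$, and do the same for the clauses. Write these
numbers in binary with a common length, and repeat every digit four times.
We identify each variable and each clause with the resulting word in
$\{0,1\}^h$, where $h$ is logarithmic in the size of the instance. These words
are non-zero and have even weight. Distinct variables are at Hamming distance
at least four, as are distinct clauses. We write $|y|$ for the weight of a
word $y$.

Let $m=2h$. An \emph{address} is a member of $\{0,1\}^m$, written as a pair of
words. Take $m$ disjoint pairs of elements, and for each address $a$ let
$T(a)$ be the transversal of these pairs that $a$ selects. The ground set
consists of these $2m$ elements and the set $W$ of eleven elements $p$, $q$,
and $u_i,v_i,w_i$ for $i=1,2,3$. Subscripts are read modulo three. The
following subsets of $W$ are called \emph{types}:
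\begin{gather*}
\Delta = \{u_1,u_2,u_3\},\qquad C_i = \{u_i,u_{i+1},v_i\},\qquad
A_i = \{u_i,v_i,w_i\},\qquad P = \{p,q\},\\
L_1 = \{v_1,w_1,p,q\},\qquad L_2 = \{v_2,w_2,p,q\},\qquad
L_3 = \{v_3,w_3,p\}.
\end{gather*}
The table below says at which addresses each type \emph{occurs}. In it $x$
ranges over the variables, $c=(x_1,x_2,x_3)$ over the clauses, and $y$ over
all of $\{0,1\}^h$. The last column will be used in
Lemma~\ref{tablecomplete}.
\begin{center}
\begin{tabular}{lll}
Type & Address & Colour\\
\hline
$\Delta$ & $(x,y)$ & $\tau(x)+|y|$\\
$C_i$ & $(x_i,c)$ & $\tau(x_i)+1$\\
$A_i$ & $(y,c)$ & $\tau(x_i)+|y|$\\
$L_i$ & $(0,c)$ & $\tau(x_i)+1$\\
$P$ & $(0,c)$ & $\tau(x_3)$
\end{tabular}
\end{center}
If the type $A$ occurs at $a$, then $H = T(a) \cup A$ is a \emph{block}. Its
\emph{capacity} $\kappa(H)$ is $m+1$ if $A=P$, and $m+2$ otherwise. Let
\mcal{S} consist of the sets $Y$ such that $|Y| \leq m+3$ and
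$|Y \cap H| \leq \kappa(H)$ for every block $H$. The ground set has $4h+11$
elements, so the table of \mcal{S} can be computed in polynomial time, as can
its list of independent sets. Theorem~\ref{table} therefore follows from the
next two lemmas.

\begin{lemma}
\label{tablecomplete}
If the instance of \textup{SET SPLITTING} has a solution, then \mcal{S} is the
intersection of two matroids.
\end{lemma}

\begin{proof}
Let $\tau$ be a solution, and colour the blocks by elements of $\mathbb{Z}_2$
as in the table. For a block $H$ put $f_H(Y) = \kappa(H) + |Y-H|$. For
$j \in \mathbb{Z}_2$, let $r_j(Y)$ be the minimum of $|Y|$, $m+3$, and the
values $f_H(Y)$ for the blocks $H$ of colour $j$. A set $Y$ is in \mcal{S} if
and only if $r_0(Y)=r_1(Y)=|Y|$. So it is enough to show that each $r_j$ is a
rank function, and we use Lemma~\ref{minimum}. Each pair of bounds that
includes $|Y|$ or $m+3$ has a monotone difference. It remains to consider
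distinct blocks $H = T(a) \cup A$ and $H' = T(a') \cup A'$ of the same colour.
We have
\begin{equation}
\label{blocks}
f_H(Y) + f_{H'}(Y') \geq
\kappa(H) + \kappa(H') + |(Y \cap Y') - (H \cap H')|.
\end{equation}
Hence $f_H$ and $f_{H'}$ are compatible if
$|H \cap H'| \leq \kappa(H) + \kappa(H') - (m+3)$. (This is the condition that
defines elementary split matroids~\cite{berczi}.) Let $\delta$ be the Hamming
distance between $a$ and $a'$, and let $\pi$ be the number of $A$ and $A'$
that are equal to $P$. The condition becomes
\begin{equation}
\label{split}
|A \cap A'| + \pi \leq \delta + 1.
\end{equation}

Suppose that $\delta \geq 1$. If $A$ and $A'$ are both among $L_1$, $L_2$,
$L_3$, and $P$, then $\delta \geq 4$ and~\eqref{split} holds. Otherwise we may
assume that $A$ is $\Delta$, $C_i$, or $A_i$. If $A' \neq A$, then the left
side of~\eqref{split} is at most two. If $A'=A$, then it is three, and
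$\delta \geq 2$ because blocks of the same type at adjacent addresses have
different colours. So~\eqref{split} holds in these cases too.

Suppose that $\delta=0$. The pairs of types that violate~\eqref{split} are
\[
(\Delta,C_i),\ (C_i,A_i),\ (A_i,L_i),\ (L_3,P),\
(L_1,P),\ (L_2,P),\ (L_1,L_2).
\]
At a common address, the first four kinds of pair receive different colours.
For the next two, one block contains the other, so $f_H - f_{H'}$ is
monotone. Finally, suppose that the blocks of types $L_1$ and $L_2$ at
$(0,c)$ have the same colour. Then $\tau(x_1)=\tau(x_2)$, so
$\tau(x_3)=\tau(x_1)+1$. Thus $H \cap H'$, which is the block of type $P$ at
this address, has that colour as well. The right side of~\eqref{blocks} equals
$(m+3) + f_{H \cap H'}(Y \cap Y')$, so $f_H$ and $f_{H'}$ are compatible.
\end{proof}

\begin{lemma}
\label{tablesound}
If \mcal{S} is the intersection of two matroids, then the instance of
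\textup{SET SPLITTING} has a solution.
\end{lemma}

\begin{proof}
Let $A \subseteq W$ with $|A| \leq 3$. By the definition of \mcal{S}, the set
$T(a) \cup A$ is dependent if and only if either $P \subseteq A$ and $P$
occurs at $a$, or $|A|=3$ and $A$ is contained in a type that occurs at $a$.
It follows that dependent sets $T(a) \cup A$ and $T(a) \cup A'$ clash when
$(A,A')$ is one of
\[
(\Delta,C_i),\quad (C_i,A_i),\quad (A_i,\{v_i,w_i,p\}),\quad
(A_i,\{v_i,w_i,q\}),\quad (L_3,P).
\]
The element to be deleted from the union is $u_i$, $u_i$, $v_i$, $v_i$, and
$p$, respectively.

Two blocks at adjacent addresses, both of type $\Delta$ or both of type $A_i$,
also clash. To see this, consider their intersection, and their union with one
element of $W$ deleted. Each of these sets has at most $m+3$ elements. Each
meets every block in at most $m+2$ elements, and every block of type $P$ in at
most $m$.

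Let \mcal{S} be the intersection of $M_0$ and $M_1$. By Lemma~\ref{clash}, if
two sets clash, then one is dependent only in $M_0$ and the other only in
$M_1$. For a variable $x$, let $\tau(x)$ be the index of the matroid in which
$T(x,0) \cup \Delta$ is dependent.

Consider a clause $c=(x_1,x_2,x_3)$, and let $T=T(0,c)$. There is a chain of
clashes that runs through blocks of type $\Delta$ from $(x_i,0)$ to $(x_i,c)$,
passes through the block of type $C_i$ there, and then runs through blocks of
type $A_i$ from $(x_i,c)$ to $(0,c)$. Its length is $|c|+2+|x_i|$, which is
even. So $T \cup A_i$ is dependent only in $M_{\tau(x_i)}$.

Suppose that $\tau(x_1)=\tau(x_2)=\tau(x_3)$, and let $M$ be the matroid whose
index differs from this common value. For $i=1,2$, the sets
$T \cup \{v_i,w_i,p\}$ and $T \cup \{v_i,w_i,q\}$ are dependent in $M$. So is
$T \cup L_3$, and therefore $T \cup P$ is independent in $M$. In $M/T$, each of
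the independent pairs $\{v_1,w_1\}$ and $\{v_2,w_2\}$ thus spans the
independent pair $P$. Hence $P$ spans both pairs, and $\{v_1,w_1,v_2\}$ is
dependent in $M/T$. This is a contradiction, as $T \cup \{v_1,w_1,v_2\}$ is in
\mcal{S}. So $\tau$ is a solution.
\end{proof}

The same reduction limits the axioms that could describe matroid
intersections. We use the monadic second-order language $\mathit{MS}_0$ of
Mayhew, Newman, and Whittle~\cite{missing}. Its variables range over subsets
of the ground set, and its atomic formulas say that one set is contained in
another, that a set is a singleton, or that a set is independent. The
independence axioms for matroids can be expressed by a single sentence of this
language.

\begin{theorem}
No sentence of $\mathit{MS}_0$ is satisfied by exactly those independence
systems that are intersections of two matroids.
\end{theorem}

\begin{proof}
Suppose that there is such a sentence. On a ground set of size $n$, replace
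each quantifier by a conjunction or disjunction over all $2^n$ subsets. This
gives a Boolean circuit of constant depth and size $2^{O(n)}$ that decides the
property from the table.

Given bits $\xi_1,\ldots,\xi_\ell$, we form an instance of SET SPLITTING with
variables $g_t$ and $\bar g_t$ for $0 \leq t \leq \ell$. Its clauses are
$(g_0,g_\ell,g_\ell)$, the triples $(\bar g_t,g_t,g_t)$, and for each
$t \geq 1$ the triple $(g_{t-1},g_t,g_t)$ if $\xi_t=1$, or
$(\bar g_{t-1},g_t,g_t)$ if $\xi_t=0$. This instance has a solution exactly
when $\xi_1+\cdots+\xi_\ell$ is odd.

Number the variables and clauses in a way that does not depend on the bits.
Then $\xi_t$ only decides which of two blocks of type $C_1$ is present. Such a
block has $m+3$ elements and capacity $m+2$, so it affects no entry of the
table but its own. Every entry of the table of \mcal{S} is therefore a
constant, a bit $\xi_t$, or the negation of one. Since $n=O(\log \ell)$,
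Lemmas~\ref{tablecomplete} and~\ref{tablesound} give circuits of constant depth
and polynomial size for the parity function. No such circuits
exist~\cite{ajtai,furst}.
\end{proof}

\section{Open problems}
\label{open}

We have not determined the exact complexity of $2$-MATROID RECOGNITION when the
input is \tsc{Independent Sets}. If the input has length $N$, then no
independent set has more than $\log_2 N$ elements, and we may truncate the
matroids to this rank. So there is a certificate of length $N^{O(\log N)}$, and
the problem is \NP-hard by Theorem~\ref{table}. Is it in \NP?

Theorem~\ref{table} concerns only two matroids, and we expect that it holds for
every fixed $k \geq 2$. One can also ask whether a listed family of sets of
equal size is the family of common bases of two matroids. Our reductions do not
apply to this question, because a set that lies in no common basis may still be
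independent in both matroids.

Finally, the matroids built in Section~\ref{completion} are far from any
familiar class. It would be interesting to know the complexity of the
recognition problem when both matroids are required to be binary, or to be
graphic.

\end{document}
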